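\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-adjoint Toeplitz operators]{The inverse spectral problem for self-adjoint Toeplitz operators on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B35, 47B15, 47A10, 32A35}
\keywords{Toeplitz operators, Hardy space over polydisc, inverse spectral problem, spectral multiplicity, singular spectrum}

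\begin{abstract}
Let $n\geq 2$. A non-scalar bounded self-adjoint operator on a separable Hilbert space is unitarily equivalent to a Toeplitz operator on $H^2(\D^n)$ if and only if its spectrum is an interval whose endpoints are not eigenvalues. Moreover, the symbol can always be chosen to take only two values.

In particular, subject to these two conditions, every spectral measure and every multiplicity function occurs. For $n=1$, by a classical theorem of Rosenblum, only absolutely continuous spectrum is possible.
\end{abstract}

\maketitle

\section{Introduction}

Self-adjoint Toeplitz operators on the unit disc have a complete spectral theory. Hartman and Wintner \cite{HW} showed that the Toeplitz operator with a nonconstant bounded real symbol $\vp$ has spectrum $[\operatorname{ess\,inf}\vp, \operatorname{ess\,sup}\vp]$ and has no eigenvalues. Rosenblum \cite{R1} proved that it is absolutely continuous, and its multiplicity was computed by Ismagilov \cite{I} and Rosenblum \cite{R2}. See Sobolev and Yafaev \cite{SY} for a recent account. For Hankel operators, Megretskii, Peller and Treil \cite{MPT} determined exactly which self-adjoint operators occur up to unitary equivalence.

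Much less is known in several variables. On the sphere, for instance, connectedness of the spectrum of a self-adjoint Toeplitz operator was proved only recently \cite{XYY}. On the polydisc, Deepak, Pradhan and Sarkar \cite{DPS}, extending a theorem of Brown and Douglas \cite{BD}, classified the partially isometric Toeplitz operators. They found that direct sums of truncated shifts appear as soon as there are two variables. The real part of such an operator is a Toeplitz operator with pure point spectrum, so Rosenblum's theorem does not extend to the polydisc. This raises the question that we settle here: \emph{Which self-adjoint operators are unitarily equivalent to Toeplitz operators on the polydisc?}

We identify the Hardy space $H^2(\D^n)$ with the closure of the analytic polynomials in $L^2(\T^n)$, and write $P$ for the orthogonal projection onto it. The \emph{Toeplitz operator} with symbol $\vp\in L^\infty(\T^n)$ is given by $T_\vp f = P(\vp f)$, $f\in H^2(\D^n)$.

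\begin{theorem}\label{thm:main}
Let $n\geq 2$, and let $A$ be a bounded self-adjoint operator on a separable Hilbert space which is not a multiple of the identity. The following are equivalent:
\begin{enumerate}
\item $A$ is unitarily equivalent to a Toeplitz operator on $H^2(\D^n)$.
\item The spectrum of $A$ is an interval $[a,b]$, and neither $a$ nor $b$ is an eigenvalue of $A$.
\item $A$ is unitarily equivalent to a Toeplitz operator on $H^2(\D^n)$ whose symbol takes only two values.
\end{enumerate}
\end{theorem}

For example, there is a measurable set $E\subseteq\T^2$ such that $T_{1_E}$ has an orthonormal basis of eigenvectors, with each rational number in $(0,1)$ occurring exactly once as an eigenvalue.

The substance of the theorem is that (2) implies (3). The one variable theory rests on explicit factorizations of $\vp-\lambda$, which are not available here. Instead, we start from an approximate solution of $T_\vp V = VA$ and repeatedly reduce its error from $\ep$ to $\ep^{1+\alpha}$ by adding rapid oscillations to $\vp$ and $V$.

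There is a local obstruction to doing so. Regard $V$ and the error $R$ as row-valued functions. Cancelling $R$ by a pointwise self-adjoint perturbation requires the matrix function $V^\dagger R - R^\dagger V$ to vanish, where $\dagger$ is the conjugate transpose. We call this function the \emph{flux}. For an isometry $V$, self-adjointness gives only that the flux has integral zero. We use the Riesz projection in one variable at a time to replace the flux by its average in that variable, so that nothing is left after $n$ steps.

Several ingredients have earlier sources. Iteration with rapid oscillations goes back to Nash \cite{N}, and our discretization of $A$ is that of the Weyl--von Neumann theorem. Lemma \ref{lem:matrix} is built on the Toeplitz matrices of Kac, Murdock and Szeg\H{o} \cite{KMS}, and we use it in the spirit of the perturbation gadgets of \cite{KKR}. Outer functions for ordered groups are due to Helson and Lowdenslager \cite{HL}.

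Section \ref{sec:prep} contains the necessity of (2) and the algebraic tools. The reduction of the error is carried out in Section \ref{sec:approx}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Section \ref{sec:appl} records some consequences.

\section{Preparatory results}\label{sec:prep}

Throughout, $n\geq2$ is fixed, $C$ denotes constants depending only on $n$, and all tori carry normalized Haar measure. The degree of the monomial $z^\nu$, $\nu\in\Z^n$, is $\sum|\nu_i|$. We begin with the elementary half of the theorem.

\begin{lemma}\label{lem:nec}
Let $\vp\in L^\infty(\T^n)$ be real and nonconstant, with essential infimum $a$ and essential supremum $b$. Then $\sigma(T_\vp)=[a,b]$, and $a$ and $b$ are not eigenvalues.
\end{lemma}
\begin{proof}
Clearly $a\leq T_\vp\leq b$. If $T_\vp f=af$, then $\int(\vp-a)|f|^2=0$. Thus $f$ vanishes on a set of positive measure, and so $f=0$ \cite[Lemma 2.1]{DPS}. The same applies to $b$.

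Suppose that $a<s<b$, $\psi=\vp-s$, and $\|T_\psi f\|\geq c\|f\|$ for some $c>0$ and all $f$. Let $P_1$ be the Riesz projection in $z_1$, and let $h$ be a trigonometric polynomial analytic in $z_1$. Taking $f=(z_2\cdots z_n)^m h$ with $m$ large, we get $\|P_1(\psi h)\|\geq c\|h\|$. Hence the one variable Toeplitz operator with symbol $\psi(\cdot,\xi)$ is bounded below for almost every $\xi\in\T^{n-1}$. By the Hartman--Wintner theorem, the sign of $\psi$ does not depend on $z_1$. By symmetry it depends on no variable, which contradicts $a<s<b$.
\end{proof}

The next two lemmas concern Toeplitz operators in two variables $Z,W$. Put $\omega=Z\bar W$. The projection onto $H^2(\D^2)$ acts on $W^d f(\omega)$ by keeping the powers $\omega^i$ with $0\leq i\leq d$.

\begin{lemma}\label{lem:swap}
There are a real trigonometric polynomial $\psi_*$ and a homogeneous quadratic polynomial $g_*$ of norm one such that $T_{\psi_*}1=g_*$ and $T_{\psi_*}g_*=1$.
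\end{lemma}
\begin{proof}
Let $g_*=\frac13W^2(-2+2\omega+\omega^2)$ and
\[
h=\tfrac13W^2\big(-20\omega^{-2}+8\omega^{-1}-2+2\omega+\omega^2+2\omega^3+\tfrac52\omega^4\big).
\]
Multiplying out gives $T_hg_*=0$. Also $T_h1=g_*$, $T_{\bar h}1=0$ and $T_{\bar h}g_*=1$. Take $\psi_*=h+\bar h$.
\end{proof}

The following lemma lets a scalar symbol imitate a matrix symbol. Given $m\geq1$ and $0<\eta<1$, write $f\equiv g$ if $f-g=T_\kappa(Zh)$ for a polynomial $h$ whose degree and norm are at most $C(m/\eta)^C$. Here $\kappa$ is the function in the statement.

\begin{lemma}\label{lem:matrix}
There exist a smooth function $\kappa=\kappa(\omega)$ of mean one with $-\eta\leq\kappa\leq1+\eta$, homogeneous polynomials $g_0=1,g_1,\ldots,g_m$ of norm one and degrees $0=d_0<\cdots<d_m$, numbers $1\leq w_a\leq C(a/\eta)^C$, and trigonometric polynomials $\psi_{ab}$, such that for $1\leq a\leq m$ and $0\leq b,c\leq m$:
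\begin{enumerate}
\item $T_\kappa g_a=0$ and $g_a\equiv w_aW^{d_a}$;
\item $T_{\psi_{ab}}g_c\equiv\delta_{bc}\,g_a$ and $T_{\bar\psi_{ab}}g_c\equiv\delta_{ac}\,g_b$;
\item $T_{\psi_{ab}}1=-\delta_{b0}\,w_aZ^{d_a}$ and $T_{\bar\psi_{ab}}1=0$.
\end{enumerate}
For each $p$, the $C^p$ norms of all these functions are at most $C_p(m/\eta)^{C_p}$.
\end{lemma}
\begin{proof}
For a large integer $L$, set $\vartheta=\pi/L^2$ and
\[
r=\frac{\sin((L-2)\vartheta/2)}{\sin(L\vartheta/2)},\qquad D=2\cos\vartheta-\omega-\bar\omega,\qquad \kappa=\frac{c_0D}{|1-r\omega|^2},
\]
where $c_0=(1-r^2)/(2\cos\vartheta-2r)$. Then $\kappa$ has mean one, $1-r$ is comparable to $1/L$, and $c_0=1+O(1/L)$. Since $|1-r\omega|^2=(1-r)^2+r|1-\omega|^2$, we have
\[
-\vartheta^2/(1-r)^2\leq\kappa/c_0\leq 1/r.
\]
So we can fix $L\leq C/\eta$ with $-\eta\leq\kappa\leq1+\eta$.

For $a\geq1$ let $d_a=2aL^2-L$. The choice of $r$ gives $e^{i\vartheta}-r=e^{iL\vartheta}(e^{-i\vartheta}-r)$. Hence the right side of
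\begin{equation}\label{eq:pa}
Dp_a=(r-\bar\omega)+\omega^{d_a}(\omega-r)
\end{equation}
vanishes at $e^{\pm i\vartheta}$, and \eqref{eq:pa} defines a polynomial $p_a=1+\cdots-\omega^{d_a}$. The $i$th Taylor coefficient of $(1-2\omega\cos\vartheta+\omega^2)^{-1}$ has modulus at most $i+1$, so $w_a:=\|p_a\|_2\leq Cd_a^{3/2}$. Put $p_0=w_0=1$ and $g_a=W^{d_a}p_a/w_a$. For $a\geq1$, the function
\[
\kappa p_a=c_0\Big(\frac{\omega^{d_a+1}}{1-r\omega}-\frac{\bar\omega}{1-r\bar\omega}\Big)
\]
has no exponents in $[0,d_a]$. Thus $T_\kappa g_a=0$.

Let $h(\omega)$ be a polynomial of degree less than $d=d_a$, and let $s=\sum_{i=0}^d s_i\omega^i$ be the part of $\kappa\omega h$ with exponents in $[0,d]$. The Taylor coefficients of order $i<d$ of
\[
(1-r\bar\omega)\kappa\omega h=-c_0\frac{1-2\omega\cos\vartheta+\omega^2}{1-r\omega}\,h
\]
are $s_i-rs_{i+1}$. Dividing power series, we obtain $\|h\|_2\leq Cd^2\|s\|_2$. So $T_\kappa$ is injective on the $d$-dimensional space of homogeneous polynomials of degree $d$ divisible by $Z$. The image is orthogonal to $g_a$, and hence consists of all homogeneous polynomials of degree $d$ orthogonal to $g_a$. Therefore
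\begin{equation}\label{eq:ends}
w_aW^{d_a}\equiv g_a\equiv -w_aZ^{d_a},
\end{equation}
which proves (1).

Define $\psi_{ab}=-w_aw_bW^{d_a-d_b}\omega^{d_a+2}D^2$. Since $D^2=\omega^{-2}+\cdots+\omega^2$, (3) is immediate, and with \eqref{eq:ends} it gives (2) for $c=0$. Let $c\geq1$. By \eqref{eq:pa}, $D^2p_c$ is the sum of a lower piece and an upper piece,
\[
D(r-\bar\omega)=\omega^{-2}+\cdots-r\omega,\qquad D\omega^{d_c}(\omega-r)=r\omega^{d_c-1}+\cdots-\omega^{d_c+2}.
\]
In $T_{\psi_{ab}}g_c$ we keep the exponents in $[0,d_a-d_b+d_c]$. The shifted upper piece lies beyond this interval, and the shifted lower piece occupies $[d_a,d_a+3]$. If $c<b$, nothing remains. If $c=b$, what remains is $-w_aZ^{d_a}\equiv g_a$. If $c>b$, the whole lower piece remains. Replacing its factor $D$ by $\kappa|1-r\omega|^2/c_0$ writes it as $\kappa$ times a polynomial divisible by $Z$, so it is $\equiv0$.

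In $T_{\bar\psi_{ab}}g_c$ we keep the exponents in $[0,d_b-d_a+d_c]$. The shifted lower piece has negative exponents, and the shifted upper piece occupies $[d_c-d_a-3,d_c-d_a]$. The result is $0$ if $c<a$, is $w_bW^{d_b}\equiv g_b$ if $c=a$, and is $\equiv0$ as before if $c>a$. The $C^p$ bounds are clear from the formulas.
\end{proof}

\subsection*{Auxiliary variables}
It is convenient to treat rapidly oscillating monomials as independent variables. Order the ring $\Z[x]$ by the sign of the leading coefficient. A \emph{model} is a torus $G$ whose coordinates are $z_1,\ldots,z_n$ and some auxiliary variables, each with a \emph{weight} in $\Z[x]^n$. The weight of $z_k$ is the unit vector $e_k$. By additivity every character of $G$ has a weight $(\ell_1,\ldots,\ell_n)$. Let $P_k$ be the projection of $L^2(G)$ onto the closed span of the characters with $\ell_k\geq0$. Put $P=P_1\cdots P_n$, and let $H(G)$ be its range.

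Starting from $\T^n$, we adjoin variables in the four ways below. Each time, $h$ is the least integer exceeding the degrees of all earlier weights, $\mathbf 1=e_1+\cdots+e_n$, and $f$ is any function of the earlier variables.

\begin{itemize}
\item A \emph{hidden variable} $y$ has weight $x^h(e_1-e_2)$. Then $P(y^if)=0$ for $i\neq0$.

\item A \emph{variable $u$ in direction $k$} has weight $x^he_k$. Then $P_k(u^if)$ is $u^if$ for $i>0$, and $0$ for $i<0$.

\item An \emph{interior pair} $(Z,W)$ has weights $x^{h+1}e_1+x^h\mathbf 1$ and $x^{h+1}e_2+x^h\mathbf 1$. For $(i,l)\neq(0,0)$, $P(Z^iW^lf)$ is $Z^iW^lf$ if $i,l\geq0$, and $0$ otherwise.

\item For $k\neq k'$, a \emph{$(k,k')$-pair} $(Z,W)$ has weights $x^{h+1}e_k+x^h(\mathbf 1-e_k)$ and $x^{h+1}e_{k'}+x^h(\mathbf 1-e_k)$. The rule for an interior pair holds with one exception:
\begin{equation}\label{eq:edge}
P(W^lf)=W^lP_kf\qquad(l\geq1).
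\end{equation}
Moreover, $\ell_{k'}\neq0$ on every character that involves $Z$ or $W$ and no later variable.
\end{itemize}
Distinct characters have distinct weights, and adjoining variables does not change the action of $P$ on functions of the earlier ones. The number of variables will always be bounded in terms of $n$.

Let $N$ be a large parameter. A smooth function on a model is \emph{tame} if for every $p$ its $C^p$ norm is at most $C_pN^{C_p}$, where $C_p$ depends only on $p$ and $n$. We allow matrix values of size at most $N^C$. Then $|\cdot|$ is the Hilbert--Schmidt norm, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. Tameness is preserved by products and by Fourier multipliers bounded by one. It is also preserved by taking reciprocals, square roots and logarithms of functions bounded below by $N^{-C}$.

Let $\ell$ be one of the $\ell_k$, or the exponent of one of the variables. Denote by $\Pi_-,\Pi_0,\Pi_+$ the projections onto the characters with $\ell<0$, $\ell=0$, $\ell>0$.

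\begin{lemma}\label{lem:outer}
If $F$ is tame, then $\|\Pi_0F\|_1\leq\|F\|_1$ and
\[
\|\Pi_-F\|_1\leq C\log N\,\|F\|_1+N^{-1}.
\]
If $\varpi\geq1$ is tame, then there is $f$ with $|f|^2=\varpi$ such that $f$ and $1/f$ are tame and annihilated by $\Pi_-$.
\end{lemma}
\begin{proof}
The projection $\Pi_0$ is an average over a closed subgroup. Up to an error of $N^{-2}$ in the Wiener norm, $F$ is a trigonometric polynomial of degree at most $N^C$. Write $\ell=\sum_h\ell^{(h)}x^h$. Then $\Pi_-$ is the sum over $h$ of the projections given by
\[
\ell^{(h)}<0,\qquad \ell^{(i)}=0\quad(i>h).
\]
On such polynomials, each of these is an average followed by convolution, along a circle action, with a Dirichlet kernel of length at most $N^C$. This gives the estimate. For the last assertion take $f=\exp(\Pi_+\log\varpi+\frac12\Pi_0\log\varpi)$.
\end{proof}

\section{Approximate intertwiners}\label{sec:approx}

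This section is devoted to the following result. It is essential that the threshold $\ep_*$ does not depend on the symbol.

\begin{proposition}\label{prop:step}
There are $\alpha\in(0,1/16)$ and $\ep_*>0$, depending only on $n$, with the following property. Let
\[
0<\ep<\ep_*,\quad t=\ep^\alpha,\quad \rho=\ep/t^3,\quad 1/\ep\leq N\leq e^{1/t},\quad 0<\lambda\leq1.
\]
Let $A=\bigoplus A_j$ be self-adjoint on $\clk=\bigoplus\clk_j$, where
\[
\dim\clk_j\leq t^{-5},\qquad \|A_j-\mu_j\|\leq(1-t)\rho/2,\qquad \mu_j=\mu_0+j\rho\in[-\lambda,\lambda].
\]
Let $\vp$ be a real trigonometric polynomial of degree at most $N$ with $\|\vp\|_\infty\leq\lambda$. Let $X:\clk\to H^2(\D^n)$ be a contraction, whose values are polynomials of degree at most $N^3$, such that $\|T_\vp X-XA\|\leq3\ep$.

Then there are a real trigonometric polynomial $\vp'$ and an isometry $V:\clk\to H^2(\D^n)$ with polynomial values, all of degree at most $N^C$, such that
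\begin{gather*}
\|T_{\vp'}V-VA\|\leq\ep t,\qquad \|X^*V-X^*X\|\leq Ct,\\
\|\vp'\|_\infty\leq\lambda+Ct,\qquad \|\vp'-\vp\|_1\leq Ct.
\end{gather*}
\end{proposition}

We first fix notation. Let $M=\lceil\ep^{-\beta}\rceil$, where $\alpha<\beta<1/16$, and write $a\lesssim b$ for $a\leq M^Cb$. In particular $\log N\leq 1/t\lesssim1$ and $\rho\lesssim\ep$. Only finitely many exponents $C$ will occur, and none depends on $\alpha$ or $\beta$. We take $\beta$ so small that $M^C\leq\ep^{-1/16}$ for all of them. The number $\alpha$ will be chosen last, and $\ep$ is always sufficiently small.

Let $E_j$ be the projection onto $\clk_j$, and let $F_j=\sum_{|l-j|\leq M}E_l$. We identify a map $V:\clk\to L^2(G)$ with a row-valued function on $G$, so that $V^*R=\int V^\dagger R$. The norm $\|V\|$ is the operator norm, and $\|V\|\leq\|V\|_2$. If maps $H_j=H_jF_j$ have disjoint supports, then
\begin{equation}\label{eq:sum}
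\Big\|\sum_jH_j\Big\|\leq(2M+1)^{1/2}\max_j\|H_j\|_2.
\end{equation}

There are at most $3/\rho$ indices $j$. Choose disjoint arcs $I_j\subset\T$ of measure $\rho/M$. By rescaling fixed bump functions, choose tame real functions $b_j,\chi_j,\tilde\chi_j$ supported in $I_j$, with $0\leq\chi_j,\tilde\chi_j\leq1$ and
\[
\int b_j^2=1,\qquad \chi_j=1\text{ on }\supp b_j,\qquad \tilde\chi_j=1\text{ on }\supp\chi_j.
\]
Put $\tilde\chi=\sum\tilde\chi_j$ and $\mu=\sum\mu_j\tilde\chi_j$.

A \emph{configuration} consists of a model $G$, a character $\zeta$ called the \emph{label}, a tame real function $\phi$, a tame map $V:\clk\to H(G)$, and tame maps $V_j=V_jF_j$ and $R_j=R_jF_j$ from $\clk$ to $L^2(G)$. We require that $R_j$ vanish unless $\zeta\in\supp b_j$, and that
\[
\|\phi\|_\infty\leq C,\qquad\|V\|\leq C,\qquad \|V_j\|_2\lesssim1,\qquad\|R_j\|_2\lesssim\ep.
\]
Its \emph{error} $e$, \emph{leak} $\tau$, and \emph{fluxes} $J_j$ are defined by
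\begin{gather*}
e=\Big\|P\Big(\phi V-\sum_jR_j\Big)-VA\Big\|,\qquad
\tau^2=\sup_{\|\xi\|=1}\sum_j\int_{\{R_j\neq0\}}|(V-V_j)\xi|^2,\\
J_j=V_j^\dagger R_j-R_j^\dagger V_j.
\end{gather*}
Our goal is a configuration with small error in which every $R_j$ is zero. The first lemma splits the given error into pieces $R_j$ with disjoint supports.

\begin{lemma}\label{lem:first}
There is a configuration with $e=0$ and $\tau\leq CM^{-1/2}$ such that:
\begin{enumerate}
\item $V$ is an isometry, $\|X^*V-X^*X\|\leq Ct$, $\|\phi\|_\infty\leq\lambda+Ct$ and $\|\phi-\vp\|_1\leq Ct$;
\item $R_j=R_jE_j$ and $\|R_j\|_2\leq t^{-C}\ep$;
\item $J_j$ is a matrix function $\Phi_j(z)$ with $\int_{\T^n}\Phi_j=0$, multiplied by a scalar function of the auxiliary variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=T_\vp$, and let $\cls_j$ be its spectral subspace for $(\mu_j-\rho/2,\mu_j+\rho/2)$. These subspaces are mutually orthogonal. Choose a smooth function $0\leq\theta\leq1$, supported in $(-\frac12,\frac12)$ and equal to $1$ for $|s|\leq(1-t)/2$, such that $\theta(s)=\int\hat\theta(v)e^{ivs}dv$ with $\int|v\hat\theta(v)|\,dv\leq C/t$. Put
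\[
X_1=(1-t)^{1/2}\sum_j\theta\big((T-\mu_j)/\rho\big)XE_j,\qquad R=TX_1-X_1A.
\]
Both operators map $\clk_j$ into $\cls_j$. Hence $\|X_1\|^2\leq1-t$ and $\|R\|\leq3\ep$. The difference $(1-t)^{-1/2}X_1-X$ equals
\[
\int\hat\theta(v)\big(e^{ivT/\rho}X-Xe^{ivA/\rho}\big)\Big(\sum_je^{-iv\mu_j/\rho}E_j\Big)dv,
\]
which has norm at most $C\ep/(\rho t)=Ct^2$. Thus $\|X_1-X\|\leq Ct$. For every $p$, the function $\theta((s-\mu_j)/\rho)$ can be approximated on $[-1,1]$ by polynomials of degree $d$ with error $C_p(dt\rho)^{-p}$. Since $T$ raises degrees by at most $N$, summing over dyadic $d$ shows that $X_1$ is tame. So is $R$.

Let $\gamma=\ep/t$, and define maps $Y_l^0$ on $\clk$ by
\[
Y_l^0E_j=\gamma X_1(A_j-\mu_l)^{-1}E_j\quad(l\neq j),\qquad
Y_j^0E_j=-\gamma^{-1}RE_j-\sum_{l\neq j}Y_l^0E_j.
\]
They map $\clk_j$ into $\cls_j$, and
\begin{equation}\label{eq:tails}
\|Y_l^0E_j\|\leq\frac{2t^2}{|j-l|}\quad(l\neq j),\qquad\|Y_j^0E_j\|\leq3t+Ct^2\log N\leq Ct.
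\end{equation}
Therefore $I-X_1^*X_1-\sum_lY_l^{0*}Y_l^0$ is block diagonal and at least $t-Ct^2>0$. Let $\Gamma$ be its square root. Let $\Theta_j$ map $\clk_j$ isometrically onto the span of $\bar z_1^i$, $1\leq i\leq\dim\clk_j$, and put $Y_j=Y_j^0+\Theta_j\Gamma E_j$. Then
\begin{equation}\label{eq:Y}
\gamma\sum_jPY_j=-R,\qquad X_1^*X_1+\sum_jY_j^*Y_j=I.
\end{equation}
The map $\Xi_j=\gamma X_1+Y_j(\mu_j-A)$ vanishes on $\clk_l$ for $l\neq j$, and $\|\Xi_j\|\leq C\rho$.

Adjoin a hidden variable $y$, which will be the label, and then an interior pair. With $\psi_*,g_*$ from Lemma \ref{lem:swap}, set
\begin{gather*}
\phi=\mu(y)+\big(1-\tilde\chi(y)\big)\frac{\vp-\int\mu}{1-\int\tilde\chi}+\gamma\sum_jb_j(y)\psi_*,\\
V=X_1+\sum_jb_j(y)g_*Y_j,\qquad V_j=b_j(y)g_*Y_jF_j,\qquad R_j=b_j(y)g_*\Xi_j.
\end{gather*}
Since $\int\tilde\chi\leq3/M\leq3t$ and $\gamma\|b_j\|_\infty\lesssim\ep^{1/2}$, statements (1) and (2) follow from the estimates above and \eqref{eq:Y}.

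The sum of the first two terms of $\phi$ has mean $\vp$ in $y$, and equals $\mu_j$ when $y\in\supp b_j$. Hence Lemma \ref{lem:swap} and \eqref{eq:Y} give
\begin{align*}
P(\phi V)&=TX_1+\gamma\sum_jPY_j+\sum_jb_j(y)g_*(\gamma X_1+\mu_jY_j)\\
&=VA+\sum_jR_j.
\end{align*}
So $e=0$. For $y\in I_j$ we have $V-V_j=X_1+b_j(y)g_*Y_j(I-F_j)$. The arcs $I_j$ have total measure at most $3/M$, and \eqref{eq:tails} gives
\[
\sum_j\|Y_j(I-F_j)\xi\|^2=\sum_l\sum_{|j-l|>M}\|Y_j^0E_l\xi\|^2\leq\frac CM\|\xi\|^2.
\]
Thus $\tau\leq CM^{-1/2}$.

Finally, $J_j=\Phi_j\,b_j(y)^2|g_*|^2$ with $\Phi_j=F_j(Y_j^\dagger\Xi_j-\Xi_j^\dagger Y_j)F_j$. The range of $\Xi_j$ is orthogonal to $\cls_l$ for $l\neq j$, so $Y_j^*\Xi_j=E_jY_j^*\Xi_jE_j$. The sum of these diagonal blocks is $V^*\sum R_j=V^*\phi V-A$, which is self-adjoint. Each block is therefore self-adjoint, that is, $\int\Phi_j=0$.
\end{proof}

The next lemma replaces the fluxes by their averages. Given a configuration and $k\neq k'$, adjoin in turn a variable $u$ in direction $k$, a new hidden variable $y$, and a $(k,k')$-pair $(Z,W)$. Define $\Pi_0,\Pi_\pm$ by one of the following choices of $\ell$:
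\begin{enumerate}
\item[(I)] $\ell$ is the exponent of $u$;
\item[(II)] $\ell=\ell_k$, which is allowed only if $\ell_k(\zeta)=0$.
\end{enumerate}
In both cases these projections commute with multiplication by functions of $\zeta$. Put
\[
J_j^\sharp=(\Pi_0J_j)\,b_j(u^2)^2.
\]

\begin{lemma}\label{lem:average}
On the enlarged model there is a configuration with label $u^2$, whose data we denote by primes, such that:
\begin{enumerate}
\item $\|\phi'\|_\infty\leq\max(\|\phi\|_\infty,\lambda)+Ct$, $\|\phi'-\phi\|_1\leq Ct$ and $\|V'-V\|\leq Ct$;
\item the mean of $J_j'$ over $(Z,W)$ is $J_j^\sharp$, and $R_j'=0$ wherever $J_j^\sharp=0$;
\item $\tau'\lesssim\ep^{1/2}$ and $e'\leq e+M^C\ep^{9/8}+M^C\ep\tau$.
\end{enumerate}
If the $R_j$ satisfy Lemma \ref{lem:first}(2), then $M^C\ep\tau$ can be replaced by $t^{-C}\ep\tau$.
\end{lemma}
\begin{proof}
We first solve the problem with a matrix symbol, and then imitate that symbol by a scalar one.

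Identify $F_j\clk$ with $\mathbb C^{m_j}$ by an orthonormal basis which begins with a basis of $\clk_j$. Note that $m_j\lesssim1$. On this space let
\[
\Lambda_j=E_j+M^{-1/2}(F_j-E_j).
\]
This matrix commutes with $A$, and $\sum_j\|\Lambda_jF_j\xi\|^2\leq3\|\xi\|^2$.

Fix $j$, and omit the subscript from $R_j,J_j,\Lambda_j$ and from the objects about to be defined. The function $J-J^\sharp$ is skew-Hermitian, and $\Pi_0(J-J^\sharp)=0$. Hence $S=\Pi_-(J-J^\sharp)$ satisfies
\begin{equation}\label{eq:S}
S-S^\dagger=J-J^\sharp.
\end{equation}
Put
\[
s_1=\ep+\|R\Lambda^{-1}\|_2,\qquad s_2=\ep+\|R^\dagger V_j\|_1+\|S\|_1+\|J^\sharp\|_1.
\]
By Lemma \ref{lem:outer}, $s_1,s_2\lesssim\ep$. The tame function
\[
\varpi=\Big(1+s_1^{-4}|R\Lambda^{-1}|^4+s_2^{-2}\big(|R^\dagger V_j|^2+|S|^2+|J^\sharp|^2\big)\Big)^{1/2}
\]
has integral at most $3$. Let $f_0$ be the function that Lemma \ref{lem:outer} associates with $\varpi$. Put $f=tuf_0$ in case (I) and $f=tf_0$ in case (II). Define a column $c$ and square matrices $Y,q,r,B$ by
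\begin{gather*}
Y=\chi_j(\zeta)f\Lambda,\qquad c=-\frac{\Lambda^{-1}R^\dagger}{\bar f},\qquad q=\frac{\Lambda^{-1}S}{\bar f},\qquad r=\frac{\Lambda^{-1}J^\sharp}{2\bar f},\\
B=|f|^{-2}\Lambda^{-1}\big(R^\dagger V_j+S+\tfrac12J^\sharp\big)\Lambda^{-1}.
\end{gather*}
By \eqref{eq:S}, $B$ is Hermitian. So is $Q=B+\tilde\chi_j(\zeta)(A-\mu_j)F_j$. The functions $c,q,r,B$ vanish unless $\zeta\in\supp b_j$, and direct substitution gives
\begin{equation}\label{eq:matrix}
c^\dagger Y=-R,\qquad cV_j+QY+Y(\mu_j-A)=q+r.
\end{equation}
Since $|f|^2=t^2\varpi$, we have
\begin{equation}\label{eq:sizes}
\|f\|_2^2\leq3t^2,\qquad\|c\|_\infty\leq s_1/t,\qquad \|Q\|_\infty+\|q\|_2+\|r\|_2\lesssim\ep.
\end{equation}
Furthermore,
\begin{equation}\label{eq:half}
P_kY=Y,\qquad P_kq=0.
\end{equation}
In case (II), this follows from $\Pi_-f_0=\Pi_-(1/f_0)=0$. In case (I), $S$ is a function of $u^2$, so its exponents of $u$ are at most $-2$. Thus $q$ has only negative exponents of $u$, while $Y$ has only positive ones.

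We now restore the subscripts. Apply Lemma \ref{lem:matrix} with $m=\max m_j$ and $\eta=t$. Write $g$ for the row $(g_1,g_2,\ldots)$ of the appropriate length, and extend maps on $F_j\clk$ by zero to $\clk$. Put
\[
\psi_j=\re\Big(\sum_{a,b\geq1}(Q_j)_{ab}\psi_{ab}+2\sum_{a\geq1}(c_j)_a\psi_{a0}\Big),\qquad\psi=\sum_j\psi_j.
\]
The function $\psi_j$ is supported where $\zeta\in I_j$, and $\|\psi\|_\infty\lesssim\ep$. Let $\clq$ be the projection which discards all terms containing a negative power of $Z$ or $W$. Then $P=P\clq$. By Lemma \ref{lem:matrix}(2), modulo terms $\equiv0$, the function $\clq(\psi_j(V_j+gY_j))$ equals $c_j^\dagger Y_j+g(c_jV_j+Q_jY_j)$. Using \eqref{eq:matrix} and Lemma \ref{lem:matrix}(1), we obtain
\begin{equation}\label{eq:key}
\begin{split}
\clq\big(\psi_j(V_j+gY_j)\big)&+gY_j(\mu_j-A)\\
&=-R_j+gr_j+\sum_aw_aW^{d_a}(q_j)_a+\clq(\kappa h_j).
\end{split}
\end{equation}
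Here $(q_j)_a$ is the $a$th row of $q_j$. The map $h_j=h_jF_j$ is tame, is a polynomial in $Z,W$ divisible by $Z$, is independent of $y$, and vanishes unless $\zeta\in\supp\chi_j$. By \eqref{eq:sizes}, $\|h_j\|_2\lesssim\ep$. By \eqref{eq:edge} and \eqref{eq:half}, $P$ annihilates the sum over $a$ in \eqref{eq:key}.

Set $\Delta=\phi+t\re y-\mu(\zeta)$ and $h=\sum h_j$. The new configuration is
\begin{gather*}
\phi'=\mu(\zeta)+\Delta\kappa+\psi,\qquad V_j'=gY_j,\qquad R_j'=gr_j,\\
V'=V+\sum_jV_j'+H,\qquad\text{where }H=-\frac{\Delta}{\Delta^2+\ep}\,h.
\end{gather*}
All these functions are tame. The map $V'$ takes values in the Hardy space of the enlarged model, by \eqref{eq:edge}, \eqref{eq:half}, and the divisibility of $H$ by $Z$. We have $\|\sum V_j'\|\leq3t$, and $\|H\|\lesssim\ep^{1/2}$ by \eqref{eq:sum}. Since $-t\leq\kappa\leq1+t$ and $\kappa$ has mean one, $\|\kappa-1\|_1\leq2t$. These facts give (1).

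The $g_a$ are orthonormal, so the mean of $J_j'$ over $(Z,W)$ is $Y_j^\dagger r_j-r_j^\dagger Y_j=J_j^\sharp$. This gives (2).

Where $R_j'\neq0$, we have $\zeta\in I_j$, $u^2\in I_j$ and $V'-V_j'=V+H$. As $V$ is independent of $u$,
\[
\tau'\leq(\rho/M)^{1/2}\|V\|+\|H\|\lesssim\ep^{1/2}.
\]

It remains to estimate $e'$. We have $\clq(\kappa V)=V$, $P((\re y)V)=0$ and $\clq(\kappa g)=0$. Together with \eqref{eq:key}, these show that the operator defining $e'$ differs from the one defining $e$ by
\[
P\sum_j\psi_j(V-V_j)+P\Big(\frac{\ep\kappa h}{\Delta^2+\ep}\Big)+P\big((\mu(\zeta)+\psi)H-HA\big).
\]
On the support of $h_j$ we have $\mu(\zeta)=\mu_j$, and $\|(A-\mu_j)F_j\|\lesssim\ep$. So the third term is $\lesssim\ep^{3/2}$ by \eqref{eq:sum}.

When the other variables are fixed, the set of $y$ with $|\Delta|\leq s$ has measure at most $C(s/t)^{1/2}$. Hence the mean of $\ep^2(\Delta^2+\ep)^{-2}$ over $y$ is $\lesssim\ep^{1/4}$. Since $h$ is independent of $y$, the second term is $\lesssim\ep^{9/8}$.

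For the first term, Lemma \ref{lem:matrix}(3) gives
\[
\clq\big(\psi_j(V-V_j)\big)=-\sum_aw_a(c_j)_aZ^{d_a}(V-V_j).
\]
This vanishes where $R_j=0$, so the first term is $\lesssim\ep\tau$. Suppose finally that Lemma \ref{lem:first}(2) holds. Then $R_j\Lambda_j^{-1}=R_j$, so $\|c_j\|_\infty\leq t^{-C}\ep$. Also $(c_j)_a=0$ for $a>t^{-5}$, and $w_a\leq t^{-C}$ for the remaining $a$. The first term is then at most $t^{-C}\ep\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Start with the configuration of Lemma \ref{lem:first}. Apply Lemma \ref{lem:average} once in case (I) with $(k,k')=(2,1)$. Then apply it $n$ times in case (II), with
\[
(k,k')=(1,2),\ \ldots,\ (n-1,n),\ (n,1).
\]
Case (II) is allowed each time, because the current label is the square of a variable in a direction other than $k$.

We claim that in the $k$th application of case (II), $J_j^\sharp$ is the mean of $\Phi_j$ over $z_1,\ldots,z_k$, multiplied by a scalar function of the auxiliary variables. For $k=0$, meaning the application of case (I), this is Lemma \ref{lem:first}(3). For $k\geq1$, the preceding pair has second index $k$, so $\Pi_0$ annihilates all characters of $J_j$ involving that pair. By Lemma \ref{lem:average}(2), $\Pi_0J_j$ is then $\Pi_0$ applied to the preceding $J_j^\sharp$. The auxiliary weights have no constant terms. So $\ell_k$ vanishes on a character exactly when the exponent of $z_k$ is zero and $\ell_k$ vanishes on the auxiliary factor. The claim follows.

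Since $\int\Phi_j=0$, all $R_j$ vanish in the last configuration. Its data $\phi,V$ therefore satisfy
\[
\|P(\phi V)-VA\|\leq t^{-C}M^{-1/2}\ep+M^C\ep^{9/8}.
\]
Choose $\alpha$ so small, depending on $\beta$, that the right side is at most $\ep t^2$. We also have $\|\phi\|_\infty\leq\lambda+Ct$, while $\|\phi-\vp\|_1$, $\|V^*V-I\|$ and $\|X^*V-X^*X\|$ are at most $Ct$.

We now return to $\T^n$. By tameness, we can replace $\phi$ and $V$ by Fej\'er means of degree at most $N^C$, changing them by at most $N^{-3}$ uniformly. The new $\phi$ is real, its supremum norm has not increased, and the new $V$ still maps into $H(G)$. Give $x$ an integer value of size $N^{C'}$, with $C'$ large depending only on $n$. For each auxiliary variable substitute the monomial $z^\nu$, where $\nu\in\Z^n$ is the value of its weight. The weights of the characters occurring in $\vp$, $X$, $\phi$, $V$ and $\phi V$ have coefficients of size at most $N^C$. So the substitution is injective on these characters and preserves the sign of each $\ell_k$. It therefore preserves all the relevant inner products and the action of $P$, and it does not increase supremum norms.

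It also changes $\|\phi-\vp\|_1$ by at most $Ct$, if $C'$ is large enough. Indeed, approximate $|s|$ within $t$ on $[-3,3]$ by a polynomial of degree $O(1/t)$, and note that the substitution preserves the integral of that polynomial in $\phi-\vp$.

We obtain $\vp'$ and $V$ on $\T^n$, of degree at most $N^C$, which satisfy the above estimates and $\|T_{\vp'}V-VA\|\leq C\ep t^2$. The latter implies $\|[V^*V,A]\|\leq C\ep t^2$. By the binomial series, the same bound holds for $[(V^*V)^{-1/2},A]$. Thus $V(V^*V)^{-1/2}$ is the required isometry.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Clearly (3) implies (1). A non-scalar self-adjoint Toeplitz operator has a nonconstant real symbol, so (1) implies (2) by Lemma \ref{lem:nec}.

Assume (2). After an affine change, $\sigma(A)=[-1,1]$. Let $\clh$ be the space of $A$, and $E_A$ its spectral measure. Then $E_A(\{\pm1\})=0$, and $E_A(I)$ has infinite rank for each nondegenerate interval $I\subseteq[-1,1]$. Let $(f_k)$ be a sequence in which every member of a countable dense subset of the unit ball of $\clh$ occurs infinitely often. List the analytic monomials in order of increasing degree.

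Let $C_0\geq3$ be an exponent for the degree bound in Proposition \ref{prop:step}. For small $\ep_0>0$ put $N_0=1/\ep_0$ and
\[
t_k=\ep_k^\alpha,\qquad\ep_{k+1}=\ep_kt_k^{1/2},\qquad N_{k+1}=N_k^{C_0+1},\qquad\lambda_k=1-\sum_{l\geq k}t_l^{1/2}.
\]
Since $t_{k+1}=t_k^{1+\alpha/2}$, every positive power of $(t_k)$ is summable. If $\ep_0$ is small enough, then for all $k$
\[
\lambda_k>0,\qquad 1/\ep_k\leq N_k\leq e^{1/t_k},\qquad 2k+1\leq t_k^{-1/2}.
\]

We construct real trigonometric polynomials $\vp_k$, isometries $U_k:H^2(\D^n)\to\clh$, and increasing sets $\clf_k$ of at most $2k$ polynomials of norm at most one. The function $\vp_k$ and the members of $\clf_k$ will have degree at most $N_k$, and
\begin{equation}\label{eq:ind}
\|\vp_k\|_\infty\leq\lambda_k,\qquad\|U_kT_{\vp_k}-AU_k\|\leq\ep_k.
\end{equation}
Start with $\vp_0=0$, $\clf_0=\emptyset$, and any isometry $U_0$ into the range of $E_A([-\ep_0,\ep_0])$. Suppose that stage $k$ has been reached. Write $\ep,t,N,U$ for $\ep_k,t_k,N_k,U_k$, and put $\rho=\ep/t^3$.

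\smallskip
\noindent\emph{Step 1: Discretization.}
For $\mu_0\in[0,\rho)$, consider the closed intervals of length $(1-t)\rho$ centered at $\mu_j=\mu_0+j\rho$, $j\in\Z$. Each real number is missed by them for a proportion $t$ of the values of $\mu_0$. So we can choose $\mu_0$ such that the spectral measures of $f_k$ and of the vectors $Uv$, $v\in\clf_k$, together give the gaps mass at most $(2k+1)t\leq t^{1/2}$. Let $\Omega$ be the union of the intervals with $|\mu_j|\leq\lambda_k+t$.

If $B=E_A(\{|s|\geq\lambda_k+t/2\})U$, then \eqref{eq:ind} gives
\[
(\lambda_k+t/2)\|B\|\leq\|AB\|\leq\lambda_k\|B\|+\ep.
\]
Thus $\|B\|\leq2\ep/t$. The vectors $\xi_v=E_A(\Omega)Uv$ and $\xi_*=E_A(\Omega)f_k$ therefore satisfy
\begin{equation}\label{eq:xi}
\|\xi_v-Uv\|\leq Ct^{1/4},\qquad\|\xi_*-f_k\|\leq t^{1/4}+\|E_A(\{|s|>\lambda_k\})f_k\|.
\end{equation}

Partition each interval of $\Omega$ into at most $t^{-4}+1$ intervals $I$ of length at most $\ep t$. Let $\clk$ be the orthogonal sum over $I$ of the spaces spanned by $E_A(I)f_k$ and $E_A(I)Uv$, $v\in\clf_k$. Let $A'$ act on each summand as multiplication by the midpoint of $I$. Then $\xi_v,\xi_*\in\clk$ and $\|(A-A')|_\clk\|\leq\ep t$. Moreover, $A'$ has the form required in Proposition \ref{prop:step}, with $\lambda=\lambda_k+t$.

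\smallskip
\noindent\emph{Step 2: Reduction of the error.}
Let $\mathcal D$ multiply each monomial by its degree. Fix a smooth function $0\leq\theta\leq1$, supported in $[-1,1]$ and equal to $1$ near $0$, and let $\Psi=\theta(\mathcal D/N^3)$. Conjugation by $e^{is\mathcal D}$ replaces $\vp_k(z)$ by $\vp_k(e^{is}z)$. So Bernstein's inequality gives $\|[e^{is\mathcal D},T_{\vp_k}]\|\leq N|s|$, and by Fourier inversion $\|[\Psi,T_{\vp_k}]\|\leq CN^{-2}\leq\ep$. Thus $X=\Psi U^*|_\clk$ satisfies
\[
\|T_{\vp_k}X-XA'\|\leq3\ep.
\]
Let $\vp_k'$ and $V$ be given by Proposition \ref{prop:step}. Then $\|\vp_k'\|_\infty\leq\lambda_k+Ct\leq\lambda_{k+1}$. For $v\in\clf_k$ we have $\Psi v=v$, so $\|X\xi_v-v\|\leq Ct^{1/4}$ by \eqref{eq:xi}. Also
\[
\|V\xi_v-X\xi_v\|^2\leq\|\xi_v\|^2-\|X\xi_v\|^2+Ct\leq Ct^{1/4}.
\]
Consequently
\begin{equation}\label{eq:close}
\|V\xi_v-v\|\leq Ct^{1/8}\qquad(v\in\clf_k).
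\end{equation}

\smallskip
\noindent\emph{Step 3: The next symbol and isometry.}
With $p=\lceil4N^{C_0}\rceil$, put
\[
h_k=\tfrac12\big(\lambda_{k+1}^2-(\vp_k')^2\big)\re(z_1^p\bar z_2^p),\qquad\vp_{k+1}=\vp_k'+h_k.
\]
Since $|h_k|\leq\lambda_{k+1}-|\vp_k'|$, we have $\|\vp_{k+1}\|_\infty\leq\lambda_{k+1}$. The degrees of $h_k$ and $\vp_{k+1}$ are at most $N_{k+1}$. By the size of $p$, we have $T_{h_k}V=0$, and $h_k$ is orthogonal to $\vp_k'$ and to $h_0,\ldots,h_{k-1}$.

Let $T'$ be the compression of $T_{\vp_{k+1}}$ to $(V\clk)^\perp$. Since $\|T_{\vp_{k+1}}V-VA'\|\leq\ep t$, the operator $T_{\vp_{k+1}}$ is within $C\ep t$ of $VA'V^*\oplus T'$. Partition $[-1,1]$ into nondegenerate intervals $I$ of length at most $\ep t$. Define $U_{k+1}$ to be $V^{-1}$ on $V\clk$, and to map the spectral subspace of $T'$ for $I$ isometrically into the infinite-dimensional space $E_A(I)\clh\cap\clk^\perp$. Then $U_{k+1}$ is an isometry, and
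\[
\|U_{k+1}T_{\vp_{k+1}}-AU_{k+1}\|\leq C\ep t\leq\ep_{k+1}.
\]
Form $\clf_{k+1}$ by adding to $\clf_k$ the polynomial $v_k=V\xi_*$ and the next monomial on the list. This completes the induction. By \eqref{eq:xi} and \eqref{eq:close},
\begin{gather}
\|U_{k+1}v-U_kv\|\leq Ct_k^{1/8}\qquad(v\in\clf_k),\label{eq:cauchy}\\
\|U_{k+1}v_k-f_k\|\leq t_k^{1/4}+\|E_A(\{|s|>\lambda_k\})f_k\|.\label{eq:onto}
\end{gather}

\smallskip
\noindent\emph{Step 4: Passage to the limit.}
Every monomial eventually belongs to $\clf_k$. By \eqref{eq:cauchy}, $U_k$ converges strongly to an isometry $U_\infty$, and
\[
\|U_\infty v_k-U_{k+1}v_k\|\leq C\sum_{l>k}t_l^{1/8}\to0.
\]
Let $f$ belong to our dense set. Since $\lambda_k\to1$ and $\pm1$ are not eigenvalues, $E_A(\{|s|>\lambda_k\})f\to0$. So \eqref{eq:onto} shows that $U_\infty v_k\to f$ along the indices with $f_k=f$. Hence $U_\infty$ is unitary.

Next, $\|\vp_k'-\vp_k\|_1\leq Ct_k$, and therefore
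\[
\|\vp_{k+1}\|_2^2=\|\vp_k'\|_2^2+\|h_k\|_2^2\geq\|\vp_k\|_2^2+\|h_k\|_2^2-Ct_k.
\]
It follows that $\sum\|h_k\|_2^2<\infty$. As the $h_k$ are orthogonal, $\vp_k$ converges in $L^1(\T^n)$ to a real function $\vp$ with $|\vp|\leq1$. Since
\[
\big\|\lambda_{k+1}^2-(\vp_k')^2\big\|_2^2=8\|h_k\|_2^2\to0,
\]
we have $\vp=\pm1$ almost everywhere. Finally, $T_{\vp_k}\to T_\vp$ strongly, and \eqref{eq:ind} yields $U_\infty T_\vp=AU_\infty$. This proves (3). \qed

\section{Applications and further remarks}\label{sec:appl}

By Lemma \ref{lem:nec}, the two values in Theorem \ref{thm:main}(3) are the endpoints of the spectrum. In the language of multiplicity theory, the theorem therefore reads as follows.

\begin{corollary}\label{cor:measure}
Let $n\geq2$. Let $\nu$ be a finite Borel measure with support $[0,1]$ and $\nu(\{0,1\})=0$, and let $m:[0,1]\to\{1,2,\ldots,\infty\}$ be a Borel function. Then there is a measurable set $E\subseteq\T^n$ such that $T_{1_E}$ has scalar spectral measure $\nu$ and multiplicity function $m$.
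\end{corollary}

Thus simple pure point spectrum, simple singular continuous spectrum and simple Lebesgue spectrum all occur on the bidisc. If we ask only for a direct summand, then no restriction remains.

\begin{corollary}
Let $n\geq2$. Every bounded self-adjoint operator $B$ on a separable Hilbert space is unitarily equivalent to the restriction of a self-adjoint Toeplitz operator on $H^2(\D^n)$ to a reducing subspace.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the direct sum of $B$ and multiplication by the variable on $L^2[-c,c]$, where $c>\|B\|$.
\end{proof}

Condition (2) of Theorem \ref{thm:main} does not involve $n$, and it also holds for nonconstant real symbols on the circle. This gives:

\begin{corollary}
Every self-adjoint Toeplitz operator on $H^2(\D^m)$, $m\geq1$, is unitarily equivalent to a Toeplitz operator on $H^2(\D^2)$.
\end{corollary}

We end by comparing the disc with the polydisc. For a nonconstant real symbol $\vp\in L^\infty(\T^n)$, the spectrum of $T_\vp$ is an interval whose endpoints are not eigenvalues. Beyond this:
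\begin{enumerate}
\item If $n=1$, then $T_\vp$ is absolutely continuous, by Rosenblum's theorem.
\item If $n>1$, then there is no further restriction on the unitary equivalence class of $T_\vp$, even when $\vp$ takes only two values.
\end{enumerate}

\end{document}
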